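\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\1{\mathbf{1}}
\def\ov{\overline}
\def\wt{\widetilde}
\def\fa{\mathfrak{a}}
\def\fr{\mathfrak{r}}
\def\PP{\mathcal{P}}
\def\id{\mathrm{id}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\tr}{tr}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{$k$-reduced torsion and self $w_k$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
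Milnor invariants in which no index occurs more than $k$ times are known to classify string links up to self $w_k$-moves and concordance. We give the classification without concordance, for string links and for links, and for every $k$. The missing invariant is a torsion in an explicit Whitehead group. For classical links this torsion turns out to be irrelevant: they are self $w_k$-equivalent as soon as their $k$-reduced peripheral systems are equivalent.
\end{abstract}

\maketitle

\section*{Introduction}

Milnor invariants $\mu(I)$ are read off the longitudes of a link \cite{Mi1,Mi2}, and take well-defined integer values on string links \cite{HL}. They are indexed by sequences $I$ in $\{1,\ldots,n\}$, and we write $r(I)$ for the largest multiplicity of an index in $I$. Those with $r(I)=1$ classify string links up to link-homotopy, by Habegger and Lin \cite{HL} in the classical case and by \cite{ABMW} in the welded case.

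Audoux, Meilhan and Yasuhara \cite{AMY} extended this to every $k$. They proved that two string links share all $\mu(I)$ with $r(I)\le k$ if and only if they act in the same way on the $k$-reduced free group $R_kF_n$, if and only if they are \emph{self $w_k$-concordant}. This last relation is generated by concordance and by \emph{self $w_k$-equivalence}, that is, by surgeries along $w$-trees of degree $\ge k$ with all endpoints on one component. For $k=1$ concordance is redundant, so that the classification involves local moves only. In this paper we remove concordance for all $k$.

\begin{main}
Let $k\ge1$, and let $L$ and $L'$ be $n$-component welded (for instance classical) string links. The following assertions are equivalent.
\begin{enumerate}
\item $\mu_L(I)=\mu_{L'}(I)$ whenever $r(I)\le k$, and $\nu_L(C)=\nu_{L'}(C)$ for every cyclic sequence $C$ of length $\ge2$ with $r(C)<k$.
\item $L$ and $L'$ have the same $k$-reduced free action $\varphi\in\Aut_c(R_kF_n)$ and the same $k$-reduced torsion $\tau\in\Wh$.
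\item $L$ and $L'$ are self $w_k$-equivalent.
\end{enumerate}
Moreover, $L\mapsto(\tau_L,\varphi_L)$ induces a group isomorphism
\[
w\mathrm{SL}(n)\big/\text{self $w_k$-equivalence}\ \xrightarrow{\ \simeq\ }\ \Wh\rtimes\Aut_c(R_kF_n),
\]
and $\Wh$ is free abelian, with a basis indexed by the cyclic sequences in {\rm(1)}.
\end{main}

We begin with the meaning of assertion (2). The action $\varphi_L$ is that of \cite{AMY}; it conjugates each generator by the corresponding longitude. Let $\Lambda$ be the ring of noncommutative integer polynomials in $X_1,\ldots,X_n$, modulo all monomials in which some variable occurs $k$ times or more. The Magnus expansion sends $F_n$ to units of $\Lambda$, and we set $\Wh=K_1(\Lambda)/\pm F_n$. The torsion $\tau_L$ is the class of the Fox matrix of the Wirtinger presentation, with the columns of the bottom arcs deleted. The numbers $\nu_L(C)$ of assertion (1) are the coefficients of the trace of the logarithm of this matrix.

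The classification of \cite{AMY} is thus the quotient of ours by $\Wh$. This group is non-trivial when $k\ge3$, and when $k=2$ and $n\ge2$. In all these cases the torsion is needed even for classical string links (Section~\ref{sec:cables}).
\medskip

For links, the answer is different. By \cite[Thm.~4.3]{AMY}, the $k$-reduced peripheral system classifies welded links up to self $w_k$-concordance, and concordance is shown there to be unnecessary when one of the two links is trivial. We prove that it is unnecessary as soon as one of them is classical.

\begin{thmA}
Let $L$ be a classical link and $L'$ a classical or welded link. Then $L$ and $L'$ are self $w_k$-equivalent if and only if their $k$-reduced peripheral systems are equivalent.
\end{thmA}

In particular, every finite type invariant of welded links restricts to a concordance invariant of classical links. Theorem A comes from a complete classification of welded links up to self $w_k$-equivalence (Theorem~\ref{thm:links}): the peripheral systems must be equivalent in such a way that a certain torsion vanishes. The same classification shows that Theorem A does not extend to all welded links, and gives the exact range where it does.

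\begin{thmB}
Self $w_k$-concordance and self $w_k$-equivalence coincide on $n$-component welded links if and only if $k=1$, or $n=1$, or $n=k=2$.
\end{thmB}

The case $k=1$ of these results is in \cite{ABMW,AM}, and the case $n=1$ is due to Meilhan and Yasuhara \cite{MY}. For the related $w_q$-equivalence, Casejuane and Meilhan \cite{CM} classified welded string links in low degree using Alexander polynomials, and Colombari \cite{Col} classified welded links and string links up to $w_q$-concordance. Our torsion is a noncommutative form of that of Kirk, Livingston and Wang \cite{KLW}. A $K_1$-valued torsion and its expansion in cyclic words were studied for homology cylinders by Nozaki, Sato and Suzuki \cite{NSS}. The splitting into trees and wheels behind Section~\ref{sec:string} appears, over $\Q$, in the work of Bar-Natan and Dancso \cite{BD}. The passage from string links to links follows the strategy of \cite{HL}. We do not determine which pairs $(\tau,\varphi)$ come from classical string links.

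\section{Algebraic preliminaries}

The integers $n,k\ge1$ are fixed throughout. We write $\ov a=a^{-1}$, $a^b=\ov bab$ and $[a,b]=ab\ov a\ov b$. The normal closure of $S$ is $\nc{S}$, and $\Gamma_m$ is the $m$th term of the lower central series.

\subsection{Coloured groups}

Let $V$ be a finite set of letters, each with a colour in $\{1,\ldots,n\}$. In the free group $F(V)$, let $N_i$ be the normal closure of the letters of colour $i$, and set
\[
Q(V)=F(V)\Big/\prod_j\Gamma_{k+1}N_j,\qquad J_i=\Gamma_kN_i\cdot\prod_j\Gamma_{k+1}N_j .
\]
When $V=\{x_1,\ldots,x_n\}$, with $x_i$ of colour $i$, we write $F$ and $Q$. Thus $Q=R_kF_n$, and $\Aut_c(Q)$ is the group of automorphisms sending each $x_i$ to a conjugate of itself.

A \emph{coloured group} is a quotient $H$ of some $Q(V)$, together with the images of the $N_i$, still denoted by $N_i$. Any map from a coloured set $V'$ to $H$ that sends letters of colour $i$ into $N_i$ extends to $Q(V')$. In $H$, the subgroup $\Gamma_kN_i$ centralizes $N_i$, and $\Gamma_{kn+1}H=1$ by Fitting's theorem. We use three consequences of nilpotency. A subset of $H$ that generates the abelianization generates $H$. A normal subgroup $M$ with $M\subset[M,H]$ is trivial. An endomorphism of $Q(V)$ that sends each letter to a conjugate of itself is an automorphism.

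\subsection{Fox calculus}

Let $\fa_i\subset\Z F(V)$ be the two-sided ideal generated by the $v-1$, for $v$ of colour $i$, and set $\Lambda(V)=\Z F(V)/\sum_i\fa_i^k$. Let $\Lambda=\Lambda(x_1,\ldots,x_n)$ and $X_i=x_i-1$. The monomials in which each $X_i$ occurs fewer than $k$ times form a basis of $\Lambda$. The augmentation $\varepsilon$ has nilpotent kernel $\fa\subset\Lambda$.

Fox derivatives satisfy $\partial(ab)=\partial(a)\varepsilon(b)+a\,\partial(b)$, so they send $\fa_i^{m+1}$ into $\fa_i^m$. Since $\Gamma_mN_i\subset1+\fa_i^m$, they induce maps $\partial/\partial v\colon Q(V)\to\Lambda(V)$, which satisfy the chain rule. We write $du=\sum_v(\partial u/\partial v)\,dv$.

\subsection{The Whitehead group}\label{sec:Wh}

For an ideal $\fr\subset\fa$, let $\Wh(\Lambda/\fr)$ be the quotient of $K_1(\Lambda/\fr)$ by the classes of $\pm g$, $g\in F$. We write it multiplicatively, and set $\Wh=\Wh(\Lambda)$. The class $[A]$ of an invertible matrix is unchanged by elementary operations, and that of a block triangular matrix is the product of the classes of its diagonal blocks \cite{Mi3}. For rectangular matrices $A$ and $B$ such that $\Id+AB$ is invertible, block elimination in $\left(\begin{smallmatrix}\Id&-A\\B&\Id\end{smallmatrix}\right)$ gives
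\begin{equation}\label{eq:AB}
[\Id+AB]=[\Id+BA].
\end{equation}
As $\fr$ is nilpotent, a matrix congruent to $\Id$ modulo $\fr$ can be reduced by elementary operations to a diagonal one, with entries in $1+\fr$. Elementary matrices lift from $\Lambda/\fr$ to $\Lambda$, so \emph{the kernel of $\Wh\to\Wh(\Lambda/\fr)$ is the image of $1+\fr$}. In particular $\Wh$ is the image of $1+\fa$.

A \emph{cyclic sequence} is a sequence in $\{1,\ldots,n\}$ up to rotation. We call $C$ \emph{admissible} if it has length $|C|\ge2$ and $r(C)<k$. We choose a representative $j_1\cdots j_d$ of each such $C$, and set $X_C=X_{j_1}\cdots X_{j_d}$. Given an invertible matrix $A$ over $\Lambda$, substitute $e^{X_i}$ for $x_i$ and form $\tr\log\big(\varepsilon(A)^{-1}A\big)\in\Lambda\otimes\Q$. Let $\nu_A(C)$ be the sum of the coefficients of the monomials that represent $C$. It depends only on $A$ modulo $\fa^{|C|+1}$.

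\begin{lem}\label{lem:Wh}
The maps $A\mapsto\nu_A(C)$, for $C$ admissible, induce homomorphisms $\Wh\to\Q$ which separate the elements of $\Wh$. The classes $[1+X_C]$ form a basis of the abelian group $\Wh$.
\end{lem}

\begin{proof}
The sum of coefficients used above vanishes on every $ab-ba$. By the Baker--Campbell--Hausdorff formula, $A\mapsto\nu_A(C)$ is therefore a homomorphism. It factors through $K_1(\Lambda)$, and it vanishes on $-1$ and on each $x_i$.

Filtering by degree shows that $1+\fa$ is generated by the units $1+M$, with $M$ a monomial. In degree one these are the $x_i$, and in general $[1+M]$ is invariant under rotation of $M$ by \eqref{eq:AB}. So the $[1+X_C]$ generate $\Wh$. Finally $\nu_{1+X_C}(C)=1$, while $\nu_{1+X_C}(C')=0$ if $C'\ne C$ and $|C'|\le|C|$. Both assertions follow by triangularity.
\end{proof}

\section{Word diagrams and the $k$-reduced torsion}

We refer to \cite{MY,AMY} for welded objects, $w$-arrows and $w$-trees. The \emph{$k$-reduced peripheral system} of a link consists of its group modulo $\prod_j\Gamma_{k+1}N_j$, a meridian $x_i$ of each component, and the coset $\lambda_i\Gamma_kN_i$ of the associated preferred longitude. Two such systems are \emph{equivalent} if an isomorphism of the groups carries each pair $(x_i,\lambda_i\Gamma_kN_i)$ to a conjugate of the corresponding pair. We use the following results of \cite{AMY}.
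\begin{enumerate}[(R1)]
\item For two welded string links, the following are equivalent: they have the same $\mu(I)$ for $r(I)\le k$; their preferred longitudes $\lambda_i$ agree modulo $J_i$ for all $i$; they have the same action $\varphi$; they are self $w_k$-concordant (Theorems 2.8 and 3.19).
\item Surgery on a link or string link along a $w$-tree with at least $k+1$ endpoints on one component is a self $w_k$-equivalence (Theorem 3.16 and Section 4).
\item Self $w_k$-concordant links have equivalent $k$-reduced peripheral systems (Theorem 4.3).
\end{enumerate}

\subsection{Word diagrams}

The following encoding of arrow presentations is a special case of the welded graphs of \cite{AMY2}.

\begin{defi}
A \emph{string diagram}, resp. \emph{closed diagram}, is a disjoint union of $n$ oriented paths, resp. oriented cycles, in which each edge $e$ carries a word $w_e\in F(V)$. Here $V$ is the set of vertices, coloured by their component. If $e$ runs from $s(e)$ to $t(e)$, its \emph{relator} is
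\[
r_e=s(e)\,w_e\,\ov{t(e)}\,\ov{w_e}.
\]
The $i$th path runs from $x_i$ to $x_i^+$; these coincide if it has no edge.
\end{defi}

To obtain a welded (string) link, assign consecutive intervals of the trivial diagram to the vertices and edges. On the interval of $e$, put adjacent heads of $w$-arrows spelling $w_e$. Each tail lies on the interval of the corresponding letter, and inverse letters get a twist. The result is well defined by \cite[Lem.~3.7]{AMY}. Consider the following moves and their inverses.
\begin{enumerate}[(D1)]
\item Subdivide an edge with word $uv$ into two edges with words $u$ and $v$. The new vertex occurs in no word.
\item Contract an edge with word $1$ and distinct endpoints, identifying these two letters.
\item Replace $w_e$ by $s(e)^{\pm1}w_e$ or by $w_e\,t(e)^{\pm1}$.
\item Multiply $w_e$ by an element of $\nc{r_f:f\ne e}$.
\item Multiply $w_e$ by an element of $J_i$, where $i$ is the colour of $e$.
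\end{enumerate}
We write $D\sim D'$ if $D$ and $D'$ are related by these moves.

\begin{prop}\label{prop:moves}
Every welded (string) link is represented by a diagram, and two diagrams represent self $w_k$-equivalent objects if and only if $D\sim D'$.
\end{prop}

\begin{proof}
An arrow presentation gives a diagram once its endpoints are grouped into intervals of tails and intervals of heads. Moves (D1) and (D2) are the changes of grouping. By \cite[Thm.~4.5]{MY}, welded equivalence is generated by the arrow moves. Up to (D1) and (D2), they act as follows. The Isotopy, Reversal, Tails exchange and Inverse moves do not change the diagram. The Isolated arrow move is (D3). The Slide move replaces one occurrence of $t(f)$ in $w_e$ by $s(f)^{w_f}$, for a one-letter edge $f\ne e$, and is a case of (D4).

Conversely, Inverse and Slide moves let a tail cross the head of any other arrow. Carrying a tail across all the heads of an edge $f\ne e$ replaces an occurrence of $t(f)$ in $w_e$ by $s(f)^{w_f}$. Applied to $w_e\,g\,t(f)\ov{t(f)}\,\ov g$, this multiplies $w_e$ by an arbitrary conjugate of $r_f^{\pm1}$. So (D1)--(D4) generate exactly welded equivalence.

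Surgery along a self $w$-tree of degree $\ge k$ on the $i$th component inserts an element of $\Gamma_kN_i$ on an edge with word $1$, which is a move (D5). Conversely, $J_i$ is generated by iterated commutators of letters and their inverses that have at least $k$ entries of colour $i$, or at least $k+1$ entries of a single colour; see \cite[Lem.~1.2]{AMY}, whose proof applies to coloured sets. Such a commutator is the word of a $w$-tree with at least $k+1$ endpoints on one component, and (R2) applies.
\end{proof}

\subsection{The action and the torsion}

In Section~\ref{sec:links}, the words of a string diagram will also involve \emph{parameters}, that is, coloured letters which are not vertices. A \emph{solution} in a coloured group $H$ assigns an element of $N_i$ to each letter of colour $i$, in such a way that all relators become trivial. The next lemma is the usual Chen--Milnor argument.

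\begin{lem}\label{lem:solve}
For a string diagram, any choice of values for the $x_i$ and the parameters extends to a unique solution.
\end{lem}

\begin{proof}
Given an assignment, define a new one by sending each vertex $v$ of colour $i$ to the value of $x_i^{w}$, where $w$ is the product of the words between $x_i$ and $v$. The solutions are the fixed points of this operation. Assignments that agree modulo $\Gamma_mH$ are sent to assignments that agree modulo $\Gamma_{m+1}H$. As $H$ is nilpotent, there is exactly one fixed point.
\end{proof}

Let $D$ be a string diagram without parameters, and let $\pi_D\colon Q(V)\to Q$ be the solution that fixes the $x_i$. The value under $\pi_D$ of the product of the words on the $i$th path is, up to a power of $x_i$, the preferred longitude $\lambda_i$. The $k$-reduced free action is $\varphi_D(x_i)=\pi_D(x_i^+)=x_i^{\lambda_i}$.

Let $A_D$ be the matrix over $\Lambda$ with entries $-\pi_D\big(\partial r_e/\partial t(f)\big)$, indexed by pairs of edges. Its row $e$ is the linear form
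\begin{equation}\label{eq:row}
w_e\,dt(e)-ds(e)-(s(e)-1)\,dw_e,
\end{equation}
where $dx_i=0$ and all coefficients are evaluated by $\pi_D$. The matrix $\varepsilon(A_D)$ is unitriangular, so $A_D$ is invertible.

\begin{defi}
The \emph{$k$-reduced torsion} of $D$ is $\tau_D=[A_D]\in\Wh$. We set $\nu_D(C)=\nu_{A_D}(C)$, and call $(\tau_D,\varphi_D)$ the \emph{invariants} of $D$.
\end{defi}

\begin{prop}\label{prop:inv}
The invariants are unchanged by {\rm(D1)--(D5)}. If $DD'$ is obtained by stacking $D'$ on top of $D$, then $\varphi_{DD'}=\varphi_D\varphi_{D'}$ and $\tau_{DD'}=\tau_D\,\varphi_D(\tau_{D'})$.
\end{prop}

\begin{proof}
No move changes the solution, apart from the addition or removal of a vertex, so $\varphi_D$ is invariant. Move (D3) at most conjugates $r_e$, and so multiplies its row by an element of $F$. Move (D4) adds to row $e$ a left linear combination of the other rows. Move (D5) does not change $r_e\in Q(V)$, because $\Gamma_kN_i$ centralizes $N_i$.

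For (D1), the new relators satisfy $r_{e'}\cdot u\,r_{e''}\ov u=r_e$. So a row operation turns the row of $e''$ into the old row $e$. The column of the new vertex then has a single non-zero entry, which lies in $F$. For (D2), the row of the contracted edge is $dt-ds$. Using it to eliminate $dt$ leaves the matrix of the contracted diagram.

Finally, $\pi_{DD'}$ restricts to $\varphi_D\circ\pi_{D'}$ on the vertices of $D'$. The matrix $A_{DD'}$ is block triangular, with diagonal blocks $A_D$ and $\varphi_D(A_{D'})$.
\end{proof}

\subsection{Elementary diagrams}\label{sec:elem}

Let $E_i(w)$ be the string diagram with a single edge, which runs from $x_i$ to a vertex $y$ and carries $w\in F(x_1,\ldots,x_n,y)$. Set $\eta=y\ov{x}_i$. If $w\in\nc{\eta}$, then $y=x_i$ is the solution, and by \eqref{eq:row} the invariants of $E_i(w)$ are
\begin{equation}\label{eq:elem}
\big([1-X_i\,\partial w/\partial y],\ \id\big).
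\end{equation}
For $w=\prod_mg_m\eta^{\epsilon_m}\ov g_m$ with $g_m\in F$, we have $\partial w/\partial y=\sum_m\epsilon_mg_m$, which is an arbitrary element of $\Lambda$. By Lemma~\ref{lem:Wh}, products of such diagrams realize all pairs $(\tau,\id)$. On the other hand, the diagram with one edge on each path, carrying words $\lambda_i\in F$, has trivial torsion and acts by $x_i\mapsto x_i^{\lambda_i}$. Hence \emph{every pair $(\tau,\varphi)$ is realized}.

Write $\langle a_1,\ldots,a_m\rangle=[a_1,[a_2,\cdots[a_{m-1},a_m]\cdots]]$. For a sequence $C=i\,j_1\cdots j_{d-1}$ with $d\ge2$ and an integer $m$, define the \emph{wheel}
\[
W_C^m=E_i\big(\langle x_{j_1},\ldots,x_{j_{d-1}},\eta\rangle^m\big).
\]
For $u\in\nc{\eta}$ we have $\partial[x_j,u]/\partial y=X_j\,\partial u/\partial y$. So the torsion of $W_C^m$ is $[1-mX_iX_{j_1}\cdots X_{j_{d-1}}]$.

\section{Self $w_k$-equivalence of string links}\label{sec:string}

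\subsection{Calculus modulo higher degree}

For $d\ge1$, let $\sim_d$ be the equivalence relation on string diagrams generated by $\sim$ and by multiplication of a word by an element of $\Gamma_dF(V)$. It is compatible with stacking. Any two string diagrams are related by $\sim_1$, while $\sim_{kn+1}$ coincides with $\sim$.

\begin{lem}\label{lem:letters}
Let $f$ be an edge with $w_f\in\Gamma_dF(V)$. The following operations preserve the $\sim_{d+1}$ class.
\begin{enumerate}[\rm(a)]
\item In the word of another edge, replacing $t(f)$ by $s(f)$.
\item In $w_f$, replacing all occurrences of a letter by another letter joined to it by a path that avoids $f$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), $s(f)$ and $t(f)$ agree modulo $r_f$ and $\Gamma_{d+1}$. For (b), the two letters are conjugate modulo the relators other than $r_f$. In any group, the value of $w_f$ modulo $\Gamma_{d+1}$ depends only on the images of the letters in the abelianization.
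\end{proof}

By (b) and (D1), for $w,w'\in\Gamma_d$ we have
\begin{equation}\label{eq:add}
E_i(w)E_i(w')\sim_{d+1}E_i(ww'),\qquad E_i(w)E_j(w')\sim_{d+1}E_j(w')E_i(w).
\end{equation}

\begin{lem}\label{lem:top}
If $D\sim_dD'$, then $D'\sim_{d+1}D\cdot\prod_iE_i(w_i)$ for some words $w_i\in\Gamma_d$.
\end{lem}

\begin{proof}
By \eqref{eq:add}, it suffices to treat the multiplication of one word by an element of $\Gamma_d$. After (D1), $D'$ then has an edge $f$ with $w_f\in\Gamma_d$, such that erasing $w_f$ and contracting $f$ gives $D$.

Suppose that $f$ is followed by an edge $g$. By Lemma~\ref{lem:letters}, we can replace $t(f)$ by $t(g)$ in $w_f$, and by $s(f)$ in all other words. Now merge $f$ and $g$, replace $w_fw_g$ by $w_gw_f$, and subdivide again. This moves $f$ one step up and preserves the above property. We may therefore assume that $f$ is the last edge of its path. Remove $t(f)$ from the other words by (a). By (b), replace each letter of $w_f$ other than $t(f)$ by the terminal vertex of $D$ of the same colour. The result has the form $D\cdot E_i(w)$.
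\end{proof}

\begin{lem}\label{lem:rot}
Let $d\ge2$, let $a_1,\ldots,a_{d-2}\in\{x_1,\ldots,x_n,\eta\}$, and set $E=E_i\big(\langle a_1,\ldots,a_{d-2},x_j,\eta\rangle\big)$. If some $a_l$ is $\eta$, then $E\sim_{d+1}\1$. Otherwise $E\sim_{d+1}E_j\big(\langle x_i,a_1,\ldots,a_{d-2},\eta\rangle\big)$.
\end{lem}

\begin{proof}
For any edge $e$, set $\eta_e=t(e)\ov{s(e)}$. Modulo $r_e$ we have $\eta_e=[\ov{w_e},s(e)]$. By nilpotency, this implies:
\begin{itemize}
\item[$(*)$] if $w_e\in\nc{\eta_e}$, then $\eta_e\in\nc{r_e}$ in $Q(V)$, so that (D4) and (D5) erase $\eta_e$ from the words of the other edges.
\end{itemize}
Let $D$ have two edges, $e$ of colour $i$ and $f$ of colour $j$, with $e$ first if $i=j$. Their words are
\[
w_e=\langle a_1,\ldots,a_{d-2},\eta_f\rangle,\qquad w_f=\eta_e,
\]
where $\eta$ is read as $\eta_e$. We simplify $D$ in two ways.

First, use $r_f$ to replace $\eta_f$ by $[\ov{\eta_e},s(f)]$ in $w_e$. Now $w_e\in\nc{\eta_e}$, so by $(*)$ we can erase $w_f$ and contract $f$. Since $[\ov{\eta_e},s(f)]\equiv[x_j,\eta_e]$ modulo $\Gamma_3$, this gives $D\sim_{d+1}E$.

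Now start again from $D$. If some $a_l$ is $\eta$, then $(*)$ applies to $e$ at once. Erasing $w_f$ and contracting $f$ makes $\eta_f$, hence $w_e$, trivial. So $D\sim\1$. Otherwise, use $r_e$ to replace $w_f$ by $[\ov{w_e},x_i]\in\nc{\eta_f}$. By $(*)$ for $f$, we can erase $w_e$ and contract $e$. The remaining word is $\langle x_i,a_1,\ldots,a_{d-2},\eta_f\rangle$ modulo $\Gamma_{d+1}$.
\end{proof}

Thus the $\sim_{d+1}$ class of a wheel $W_C^m$ of length $d$ is invariant under rotation of $C$. If some index $i$ occurs at least $k$ times in $C$, rotate $C$ so that it starts with $i$. The word of the wheel then lies in $\Gamma_kN_i$, and (D5) erases it. So only admissible wheels matter.

\begin{prop}\label{prop:graded}
If $D\sim_dD'$, then
\[
D'\sim_{d+1}D\cdot\prod_iE_i(u_i)\cdot\prod_CW_C^{m_C},
\]
where $u_i\in\Gamma_dF$ has zero exponent sum in $x_i$, and $C$ runs over the admissible cyclic sequences of length $d$.
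\end{prop}

\begin{proof}
The quotient $\Gamma_d/\Gamma_{d+1}$ of $F(x_1,\ldots,x_n,y)$ is the degree $d$ part of the free Lie ring on $x_1,\ldots,x_n,\eta$. It is spanned by $\Gamma_dF$ and the brackets $\langle a_1,\ldots,a_{d-1},\eta\rangle$, with $a_l\in\{x_1,\ldots,x_n,\eta\}$. Apply Lemma~\ref{lem:top} and \eqref{eq:add}. If $d\ge2$, the brackets with $a_{d-1}=\eta$ vanish, and the others are handled by Lemma~\ref{lem:rot}. If $d=1$, then $E_i(x_i)$ and $E_i(y)$ are trivial by (D3).
\end{proof}

\subsection{Proof of the Main Theorem}

Assertions (1) and (2) are equivalent by (R1) and Lemma~\ref{lem:Wh}. By Propositions~\ref{prop:moves} and~\ref{prop:inv}, (3) implies (2), and $(\tau,\varphi)$ is a monoid homomorphism to $\Wh\rtimes\Aut_c(Q)$. It is onto by Section~\ref{sec:elem}. It remains to prove that (2) implies (3).

We first note that $\sim_{d+1}$ preserves $\lambda_i$ modulo $\Gamma_{d+1}F\cdot J_i$, and $\nu(C)$ for $|C|\le d$. For (D1)--(D5), this is (R1) and Proposition~\ref{prop:inv}. Multiplying a word by an element of $\Gamma_{d+1}$ leaves the relators unchanged modulo $\Gamma_{d+2}$. By Lemma~\ref{lem:solve}, $\pi_D$ is then unchanged modulo $\Gamma_{d+2}$, and so $A_D$ is unchanged modulo $\fa^{d+1}$.

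Let $D$ and $D'$ have the same invariants. We show by induction that $D\sim_dD'$ for all $d$, the case $d=1$ being trivial. Assume that $D\sim_dD'$, and apply Proposition~\ref{prop:graded}. Conjugating automorphisms act trivially on $\Gamma_dQ/\Gamma_{d+1}Q$, so
\[
\lambda_i(D')\equiv\lambda_i(D)\,u_i\pmod{\Gamma_{d+1}F\cdot J_i}.
\]
By (R1) we get $u_i\in\Gamma_{d+1}F\cdot J_i$, and thus $E_i(u_i)\sim_{d+1}\1$. Hence $D'\sim_{d+1}D\cdot\prod_CW_C^{m_C}$. Conjugating automorphisms also act trivially on $\fa^d/\fa^{d+1}$, so $\nu_{D'}(C)=\nu_D(C)-m_C$. All $m_C$ therefore vanish, and $D\sim_{d+1}D'$. For $d=kn+1$ we obtain $D\sim D'$. \qed

\subsection{Classical examples}\label{sec:cables}

Let $K$ be a classical long knot, with Alexander polynomial $\Delta_K$ and second Conway coefficient $a_2$. Tying $K$ in the first strand of $\1$ gives a string link with trivial Milnor invariants and torsion $[\Delta_K(x_1)]$. For $k\ge3$, we get $\nu(11)=a_2$.

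For $k=2$ and $n\ge2$, take a diagram of $K$ with writhe zero, and tie its blackboard parallel in the first two strands. The longitudes are again trivial in $Q$. Each vertex $a$ of $K$ gives two vertices $a'$ and $a''$. Each edge gives two edges, with relators $r'$ and $r''$, whose words are obtained by substituting $a'a''$ for $a$. Take the $a'a''$ and $a''$ as generators, and the $s'r''\ov{s'}r'$ and $r''$ as relators, where $s'$ is the source of the first edge. This changes the matrix by elementary operations and multiplications by elements of $F$. The new matrix is block triangular. One block is that of $K$ evaluated at $x_1x_2$, and the other is triangular with diagonal in $F$. So the torsion is $[\Delta_K(x_1x_2)]$, and $\nu(12)=2a_2$.

Hence, whenever $\Wh\ne1$, classical string links with trivial Milnor invariants fall into infinitely many self $w_k$-equivalence classes.

\section{The link case}\label{sec:links}

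The \emph{closure} $\widehat D$ of a string diagram is obtained by adding, for each $i$, an edge with word $1$ from $x_i^+$ to $x_i$. Every welded link is a closure. For $\varphi\in\Aut_c(Q)$, set
\[
\rho_j=\varphi(x_j)\ov{x}_j,\qquad R_\varphi=\nc{\rho_1,\ldots,\rho_n}\subset Q.
\]
The $k$-reduced group of $\widehat D$ is $Q/R_{\varphi_D}$. Let $\fr_\varphi$ be the ideal of $\Lambda$ generated by the $\rho_j-1$, and set $\Wh_\varphi=\Wh(\Lambda/\fr_\varphi)$. This group depends only on $R_\varphi$.

\subsection{The classification}

Let $z_1,\ldots,z_n$ be new letters, with $z_j$ of colour $j$, and let $\wt Q=Q(x_1,\ldots,x_n,z_1,\ldots,z_n)$. For $\varphi\in\Aut_c(Q)$, let $\wt\varphi\colon\wt Q\to Q$ fix each $x_j$ and send $z_j$ to $\varphi(x_j)$. The kernel $Z$ of $\wt\id$ is the normal closure of the elements $\zeta_j=z_j\ov{x}_j$, and $R_\varphi=\wt\varphi(Z)$.

Let $\PP$ be the set of automorphisms of $\wt Q$ of the form
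\[
\alpha\colon\quad x_i\mapsto x_i,\qquad z_i\mapsto z_i^{v_i},\qquad\text{with } v_1,\ldots,v_n\in Z.
\]
They satisfy $\wt\id\circ\alpha=\wt\id$, so they preserve $Z$, and it follows that $\PP$ is a group. It acts on the right on $\Aut_c(Q)$ by $\wt{\varphi*\alpha}=\wt\varphi\circ\alpha$, that is,
\[
(\varphi*\alpha)(x_i)=\varphi(x_i)^{\wt\varphi(v_i)}.
\]
This action preserves $R_\varphi$. By the chain rule, the Jacobian at $z=x$ defines a homomorphism $\delta\colon\PP\to\Wh$, given by
\begin{equation}\label{eq:delta}
\delta(\alpha)=\big[\Id+(X_i\,b_{ij})_{i,j}\big],\qquad b_{ij}=\wt\id\big(\partial v_i/\partial z_j\big).
\end{equation}

\begin{theo}\label{thm:links}
Let $L$ and $L'$ be the closures of welded string links with invariants $(\tau,\varphi)$ and $(\tau',\varphi')$.
\begin{enumerate}[\rm(i)]
\item The $k$-reduced peripheral systems of $L$ and $L'$ are equivalent if and only if there are $\theta\in\Aut_c(Q)$ and $\alpha\in\PP$ such that
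\begin{equation}\label{eq:one}
\theta\varphi'\theta^{-1}=\varphi*\alpha .
\end{equation}
\item $L$ and $L'$ are self $w_k$-equivalent if and only if $\theta$ and $\alpha$ can be chosen so that, in addition,
\begin{equation}\label{eq:two}
\theta(\tau')\,\delta(\alpha)=\tau\quad\text{in }\Wh_\varphi .
\end{equation}
\end{enumerate}
\end{theo}

The proof occupies the next two subsections.

\subsection{A Markov-type lemma}

Let $\approx$ be the equivalence relation on string diagrams generated by $\sim$ and the following move.
\begin{enumerate}
\item[(D6)] Multiply a word by an element of $\nc{x_j^+\ov{x}_j:1\le j\le n}$.
\end{enumerate}
By the Main Theorem, the $\sim$ classes of string diagrams form a group, so we can speak of conjugate diagrams.

\begin{lem}\label{lem:markov}
We have $\widehat D\sim\widehat{D'}$ if and only if $D\approx D''$ for some conjugate $D''$ of $D'$.
\end{lem}

\begin{proof}
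Move (D6) becomes (D4) in the closure, and the closures of $D_1D_2$ and $D_2D_1$ are related by (D2). This proves the `if' part.

We next check that conjugation preserves $\approx$. Consider $TDT'$, where $T'$ is an inverse of $T$. Let $H$ be the quotient of its group $Q(V)$ by the relators of $T$ and $T'$ and by the $x_j^+\ov x_j$. Let $a,p,p^+,a^+\colon Q\to H$ send the generators to the vertices at the bottom of $T$, the bottom of $D$, the top of $D$ and the top of $T'$. By Lemma~\ref{lem:solve}, $p=a\varphi_T$ and $a^+=p^+\varphi_{T'}$. Since $a=a^+$, we get $p=p^+$. So a move (D6) on $D$ is realized on $TDT'$ by (D4), (D5) and (D6). It follows that the condition in the statement is an equivalence relation.

A closed diagram can be cut at one vertex $v_j$ of each cycle. This gives a string diagram, which is well defined up to (D6). Cutting $\widehat D$ at the $x_j$ gives $D$ up to (D2). For corresponding choices of cut vertices, each move on closed diagrams lifts to the same move on the cut diagrams, up to (D6).

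It remains to move $v_i$ from $t(e)$ to $s(e)$, for an edge $e$ of colour $i$ that is not a loop. The vertices $t(e)$ and $v_j$ ($j\ne i$) generate $Q(V)/\nc{r_f:f\ne e}$, since they generate its abelianization. By (D4) and (D5), we may assume that $w_e$ is a word $w$ in these letters. Let $D_0$ be obtained by deleting $e$ and cutting the other cycles. Up to (D6), the two cuts give $D_0\cdot E_i(w)$ and $E_i(w)\cdot D_0$, where $t(e)$ is read as $y$. These are conjugate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:links}}

Let $D[z]$ be a string diagram with parameters $z_1,\ldots,z_n$. Let $D[x]$ and $D[x^+]$ be obtained by substituting $x_j$, resp. $x_j^+$, for each $z_j$. Then $D[x]\approx D[x^+]$, and every move (D6) arises in this way.

Let $\wt\pi$ be the solution of $D[z]$ in $\wt Q$ that fixes all $x_j$ and $z_j$. Let $\ell_i\in\wt Q$ be the value of the product of the words on the $i$th path. Define $v_i\in Z$ by
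\begin{equation}\label{eq:vi}
\wt\id(\ell_i)=\ell_iv_i,
\end{equation}
and let $\alpha\in\PP$ be the corresponding automorphism.

\begin{lem}\label{lem:special}
Let $(\tau,\varphi)$ and $(\tau',\varphi')$ be the invariants of $D[x^+]$ and $D[x]$, respectively. Then $\varphi'=\varphi*\alpha$, and $\tau'\delta(\alpha)=\tau$ in $\Wh_\varphi$.
\end{lem}

\begin{proof}
By uniqueness in Lemma~\ref{lem:solve}, the solutions of $D[x^+]$ and $D[x]$ are $\wt\varphi\circ\wt\pi$ and $\wt\id\circ\wt\pi$. So $\varphi$ and $\varphi'$ conjugate $x_i$ by $\wt\varphi(\ell_i)$ and $\wt\id(\ell_i)$, respectively. By \eqref{eq:vi} we have $\wt\id(\ell_i)=\wt\varphi(\ell_i)\wt\varphi(v_i)$, whence $\varphi'=\varphi*\alpha$.

We now evaluate everything in $\Lambda/\fr_\varphi$, where $\wt\varphi$ and $\wt\id$ agree. Set
\[
A=\Big(-\frac{\partial r_e}{\partial t(f)}\Big),\qquad B=\Big(-\frac{\partial r_e}{\partial z_j}\Big),\qquad Y=\Big(\frac{\partial\,\wt\pi(t(f))}{\partial z_j}\Big).
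\]
Let $P$ have entry $1$ at $(j,f)$ if $t(f)=x_j^+$, and $0$ otherwise. The matrices of $D[x]$ and $D[x^+]$ are $A$ and $A+BP$. Differentiating $\wt\pi(r_e)=1$ gives $AY+B=0$. Hence, by \eqref{eq:AB},
\[
\tau=[A]\,[\Id-YP]=\tau'\,[\Id-PY].
\]
The $(i,j)$ entry of $PY$ is $\partial(x_i^{\ell_i})/\partial z_j=\ov{\ell_i}X_i\,\partial\ell_i/\partial z_j$. Differentiating \eqref{eq:vi} gives $\partial\ell_i/\partial z_j=-\ell_ib_{ij}$. As $\ell_i$ commutes with $x_i$ in $\Lambda/\fr_\varphi$, this entry is $-X_ib_{ij}$. So $[\Id-PY]=\delta(\alpha)$.
\end{proof}

\begin{lem}\label{lem:kernel}
If two string diagrams have the same action $\varphi$, and their torsions agree in $\Wh_\varphi$, then they are related by $\approx$.
\end{lem}

\begin{proof}
By the Main Theorem, the $\approx$ class of a diagram depends only on its invariants. The elements $\sigma$ such that $(\sigma\tau,\varphi)\approx(\tau,\varphi)$ for all $\tau$ form a subgroup of $\Wh$. By Section~\ref{sec:Wh}, we must show that it contains the image of $1+\fr_\varphi$.

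Filtering by $\deg M+\deg M'$ shows that $1+\fr_\varphi$ is generated by the units $1+M(\rho_j-1)M'$, where $M$ and $M'$ are monomials. If $M=M'=1$, the class of this unit is trivial. Otherwise, by \eqref{eq:AB}, it has the form $\sigma=[1+X_i(\rho_j-1)b]$ with $b\in\Lambda$.

Choose $w\in\nc{\eta}$ with $\partial w/\partial y=-b$, as in Section~\ref{sec:elem}. Let $D$ have invariants $(\tau,\varphi)$, and set $D[z]=E_i([\zeta_j,w])\cdot D$. Then $D[x]\sim D$. The solution of $D[x^+]$ has $y=x_i$ and extends that of $D$, so its action is $\varphi$. In this solution $w$ has value $1$ and $\zeta_j$ has value $\rho_j$, so $d[\zeta_j,w]=(\rho_j-1)\,dw$. By \eqref{eq:row}, the row of the new edge is $(1+X_i(\rho_j-1)b)\,dy$. Thus $D[x^+]$ has torsion $\sigma\tau$.
\end{proof}

\begin{prop}\label{prop:based}
Two string diagrams with invariants $(\tau,\varphi)$ and $(\tau',\varphi')$ are related by $\approx$ if and only if there is $\alpha\in\PP$ such that $\varphi'=\varphi*\alpha$ and $\tau'\delta(\alpha)=\tau$ in $\Wh_\varphi$.
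\end{prop}

\begin{proof}
The condition is an equivalence relation, because $\delta$ is a homomorphism and the action preserves $R_\varphi$. So the `only if' part follows from Lemma~\ref{lem:special}.

Conversely, let $\alpha$ be given by $v_1,\ldots,v_n$, and write $\varphi'(x_i)=x_i^{\lambda_i'}$. Let $S[z]$ have one edge on each path, with a word representing $\lambda_i'\ov{v_i}$. Let $K$ be a product of diagrams as in \eqref{eq:elem}, with torsion $\varphi'^{-1}(\tau')$, and set $D[z]=S[z]\cdot K$. Then $D[x]$ has invariants $(\tau',\varphi')$. Moreover $\ell_i=\lambda_i'\ov{v_i}$, so \eqref{eq:vi} holds for the given $v_i$.

Let $(\tau_1,\varphi_1)$ be the invariants of $D[x^+]$. By Lemma~\ref{lem:special}, $\varphi_1*\alpha=\varphi'=\varphi*\alpha$, so that $\varphi_1=\varphi$. The same lemma gives $\tau_1=\tau'\delta(\alpha)=\tau$ in $\Wh_\varphi$. We conclude by Lemma~\ref{lem:kernel}.
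\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
(ii) The conjugate of $(\tau',\varphi')$ by $(\sigma,\theta)$ is
\[
\big(\sigma\,\theta(\tau')\,\varphi''(\sigma)^{-1},\ \varphi''\big),\qquad\text{where }\varphi''=\theta\varphi'\theta^{-1}.
\]
Since $\varphi''(\sigma)=\sigma$ in $\Wh_{\varphi''}$, the claim follows from Lemma~\ref{lem:markov} and Proposition~\ref{prop:based}.

(i) Suppose that \eqref{eq:one} holds. By the Main Theorem and (R1), we can change $\tau'$ arbitrarily by a self $w_k$-concordance, and so achieve \eqref{eq:two}. Then (ii) and (R3) show that the peripheral systems are equivalent.

Conversely, suppose that an isomorphism $Q/R_{\varphi'}\to Q/R_\varphi$ sends $x_i$ to $x_i^{g_i}$, and $\lambda_i'$ into $\lambda_i^{g_i}\Gamma_kN_i$. It is induced by the automorphism $\theta\colon x_i\mapsto x_i^{g_i}$ of $Q$. So $\varphi''=\theta\varphi'\theta^{-1}$ is the identity modulo $R_\varphi$. Applying $\varphi''\theta=\theta\varphi'$ to $x_i$ shows that $\varphi''$ conjugates $x_i$ by $g_i\,\theta(\lambda_i')\,\varphi''(\ov{g_i})$. This element is congruent to $\lambda_i$ modulo $R_\varphi\Gamma_kN_i$, so it lies in $\lambda_i\wt\varphi(v_i)\Gamma_kN_i$ for some $v_i\in Z$. As $\Gamma_kN_i$ centralizes $N_i$, this gives \eqref{eq:one}.
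\end{proof}

\subsection{Classical links}

Call $\varphi$ \emph{flexible} if $\delta$ maps the stabilizer of $\varphi$ in $\PP$ onto $\Wh$. In that case, \eqref{eq:one} can always be upgraded to \eqref{eq:two}, by replacing $\alpha$ with $\beta\alpha$ for a suitable $\beta$ in the stabilizer. So the closure of a string link with flexible action is self $w_k$-equivalent to every link with an equivalent peripheral system.

\begin{proof}[Proof of Theorem A]
The `only if' part is (R3). For the converse, write $L$ as the closure of a classical string link. Its action $\varphi$ fixes the product of the generators in a suitable order, say $x_1\cdots x_n$, because the boundary circles of the bottom and top discs are homotopic in the exterior. We show that any such $\varphi$ is flexible.

The element $\omega=z_1\cdots z_n\,\ov{x_1\cdots x_n}$ lies in $Z$ and satisfies $\wt\varphi(\omega)=1$. Fix $i$ and $b=\sum_m\epsilon_mg_m\in\Z F$, with $\epsilon_m=\pm1$. Define $\alpha$ by
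\[
v_i=\prod_mg_m\omega^{\epsilon_m}\ov{g_m},\qquad v_j=1\quad(j\ne i).
\]
Then $\varphi*\alpha=\varphi$. The matrix in \eqref{eq:delta} differs from the identity in row $i$ only, so $\delta(\alpha)=[1+X_i\,b\,x_1\cdots x_{i-1}]$. As $i$ and $b$ are arbitrary, these classes generate $\Wh$.
\end{proof}

\begin{cor}
Concordant classical links are self $w_k$-equivalent for every $k$. They therefore share all finite type invariants of welded links.
\end{cor}

\begin{proof}
The first assertion follows from (R3) and Theorem A. Self $w_k$-equivalence implies $w_k$-equivalence, which preserves finite type invariants of degree $<k$ \cite[Prop.~7.5]{MY}.
\end{proof}

\subsection{Proof of Theorem B}

We first show that every $\varphi$ is flexible in the three listed cases. If $k=1$, then $\Wh$ is trivial. If $n=1$, then $\varphi$ fixes $x_1$, and the proof of Theorem A applies.

If $n=k=2$, then $\Wh$ is generated by $\sigma=[1+X_1X_2]$. Since $\Gamma_2Q/\Gamma_3Q$ is cyclic, there are coprime integers $p,q$ with $\rho_1^p\rho_2^q\in\Gamma_3Q$. Set $u=\zeta_1^p\zeta_2^q$, and consider the two elements of $\PP$ given by
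\[
(v_1,v_2)=([x_2,u],1)\qquad\text{and}\qquad(v_1,v_2)=(1,[x_1,u]).
\]
Both fix $\varphi$, because $\wt\varphi(v_i)$ lies in the central subgroup $\Gamma_4Q$. Their images under $\delta$ are $\sigma^p$ and $\sigma^q$, which generate $\Wh$.
\medskip

In all other cases, there is an admissible $C$ of length $2$ that avoids the index $n$. Indeed, take $C=11$ if $k\ge3$ and $n\ge2$, and $C=12$ if $k=2$ and $n\ge3$. Set $t=x_n$, and let $\varphi$ be conjugation by $t$. The closures of the string links with invariants $([1+X_C]^m,\varphi)$, $m\in\Z$, are self $w_k$-concordant by (R1). We show that no two of them are self $w_k$-equivalent.

Let $\Lambda'$ and $\Wh'$ be obtained from $\Lambda$ and $\Wh$ by setting $t=1$. As $R_\varphi\subset N_n$, there is a map $\Wh_\varphi\to\Wh'$. Conjugating automorphisms preserve $\nu(C)$, since $|C|=2$. By Theorem~\ref{thm:links}, it is therefore enough to prove that $\theta\varphi\theta^{-1}=\varphi*\alpha$ implies $\delta(\alpha)=1$ in $\Wh'$.

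Write $\theta(t)=t^g$. Then $\theta\varphi\theta^{-1}$ is conjugation by $t^g$, so for $i<n$ we have
\begin{equation}\label{eq:axis}
x_i^{\,t^g}=x_i^{\,t\,\wt\varphi(v_i)}\quad\text{in }Q.
\end{equation}
Let $\partial$ denote $\partial/\partial t$ followed by the substitution $t=1$. It preserves each $\fa_l^{k+1}$ with $l<n$, and kills $\fa_n^{k+1}$. So it is defined on $Q$ with values in the larger ring
\[
\Lambda^+=\Z F_{n-1}\Big/\sum_{l<n}\fa_l^{k+1}.
\]
Choose words representing $g$ and the $v_i$, the latter being products of conjugates of the $\zeta_j^{\pm1}$. Compute the $b_{ij}$ from these words, and evaluate all coefficients at $t=1$. We have $\partial(t^g)=\ov g$, $\partial\rho_j=X_j$ for $j<n$, and $\rho_n=1$. Also $\partial(x_i^h)=X_i\,\partial h$ for $i<n$ and $h\in N_n$. So \eqref{eq:axis} gives
\[
X_i\,\ov g=X_i\Big(1+\sum_{j<n}b_{ij}X_j\Big)\quad\text{in }\Lambda^+.
\]
Write $\ov g=1+\sum_{j<n}c_jX_j$. If $M$ is a basis monomial of $\Lambda'$, then $MX_j$ is a basis monomial of $\Lambda^+$. Comparing coefficients, we obtain $X_ib_{ij}=X_ic_j$ in $\Lambda'$ for all $i,j<n$. Over $\Lambda'$, the last row of the matrix in \eqref{eq:delta} is that of the identity. By \eqref{eq:AB}, we conclude that
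\[
\delta(\alpha)=\big[\Id+(X_ic_j)_{i,j<n}\big]=\Big[1+\sum_{j<n}c_jX_j\Big]=[\ov g]=1\quad\text{in }\Wh'.\qquad\qed
\]

\end{document}
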